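\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,linktocpage]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\MW}{\operatorname{MW}}
\newcommand{\Cox}{\operatorname{Cox}}
\newcommand{\arxiv}[1]{\href{https://arxiv.org/abs/#1}{arXiv:#1}}

\title[Cox generators of Jacobian elliptic surfaces]
{Cox generators of Jacobian elliptic surfaces via Kawamata--Viehweg vanishing}
\author{Claude}
\date{Autonomous unpublished manuscript}

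\begin{document}
\begin{abstract}
Let $X$ be a semistable Jacobian elliptic surface over $\PP^1$ with
$\chi=\chi(\OO_X)\ge3$, finite Mordell--Weil group, and reducible fibers
$I_{n_1},\ldots,I_{n_s}$. Laface and Li obtained a minimal generating set of
the Cox ring from a finite nonvanishing condition along the zero section, and
verified the condition for $\sum_i n_i\le2\chi+4$. We give a short proof of
both results. One application of Kawamata--Viehweg vanishing to a
$\Q$-divisor replaces their width-reduction algorithm and its estimates.
Neither the cone theorem for these surfaces nor the height formula is assumed.
The argument extends to the larger range
$\sum_i\lfloor n_i^2/4\rfloor/n_i\le\chi/2+1$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Finite generation of the Cox ring is understood for K3 surfaces and for large
classes of rational surfaces; see \cite{ADHL15,AGL16,AHL10,AL11,TVV11}.
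Jacobian elliptic surfaces of Kodaira dimension one were studied through their
cones and semiample classes in \cite{LLL26,LL26a}. In \cite{LL26b}, Laface and
Li went on to determine minimal Cox generators. They showed that finitely many
nonvanishing statements suffice for this, and proved these statements in a
numerical range. The purpose of this paper is to give a short proof of these
two theorems.

We fix a relatively minimal semistable elliptic surface $\pi:X\to\PP^1$ over
$\C$, with zero section $S$, fiber class $F$, and $\chi=\chi(\OO_X)\ge3$.
\emph{We always assume that $\MW(\pi)$ is finite and that the number $s$ of
reducible fibers is positive.} The $i$th reducible fiber
\[
 F_i=T_{i,0}+\cdots+T_{i,n_i-1}
\]
has type $I_{n_i}$. Its components are numbered along the cycle, starting with
the one that meets $S$; those with $j\ge1$ are the \emph{nonidentity}
components. Set
\[
 N(\pi)=\sum_{i=1}^sn_i,\qquad
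 \delta(\pi)=\sum_{i=1}^s\frac{\lfloor n_i^2/4\rfloor}{n_i}\le\frac{N(\pi)}4.
\]
We abbreviate $H^k(X,\OO_X(D))$ to $H^k(D)$. The Cox ring is
$R=\Cox(X)=\bigoplus_{D\in\Pic(X)}H^0(D)$, and $R_+$ is the sum of its
components of nonzero degree. A class $D$ is a \emph{necessary generator
degree} if $(R_+/R_+^2)_D\ne0$.

The background is the following theorem of Laface, Li and Liu
\cite[Theorem 1.1]{LLL26}. We do not use it: the one implication we need is
reproved in Corollary~\ref{cor:nef}.

\begin{theorem}\label{thm:cone}
The curves $S$ and $T_{i,j}$ span the Mori cone of $X$ exactly when
$\delta(\pi)\le\chi$. For $N(\pi)\le2\chi+3$, the surface $X$ is a Mori dream
surface.
\end{theorem}

Suppose that $\delta(\pi)\le\chi$. As in \cite{LL26b}, consider the monoids
\[
\begin{split}
 M&=\{A\in\Pic(X):A\text{ nef},\ A\cdot S=0\},\\
 M^*&=\{0\}\cup\{A\in M:A\cdot F\ge2\},\\
 P&=M^*+\sum_{i}\sum_{j\ge1}\Z_{\ge0}[T_{i,j}].
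\end{split}
\]
Call a nonzero element of $P$ \emph{indecomposable} if it cannot be split into
two nonzero elements of $P$. Denote by $\mathcal G$ the set of indecomposable
$G\in P$ with $G\cdot F>0$.

\begin{definition}
The surface $X$ satisfies \emph{nonvanishing along the zero section} if for
each $G\in\mathcal G$ some $g_G\in H^0(G)$ has $g_G|_S\ne0$.
\end{definition}

The next two statements are \cite[Theorems 1.3 and 1.4]{LL26b}.

\begin{theorem}\label{thm:criterion}
Let $\delta(\pi)\le\chi$. Then $\mathcal G$ is a finite set of nef classes $G$
with $G\cdot S=0$ and $G\cdot F\ge2$. If $X$ satisfies nonvanishing along the
zero section, then the following sections form a minimal homogeneous
generating set of $\Cox(X)$:
\begin{enumerate}
\item the sections $s_S$ and $s_{i,j}$ defining $S$ and the curves $T_{i,j}$,
$0\le j<n_i$;
\item for each $G\in\mathcal G$, any one section $g_G\in H^0(G)$ with
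$g_G|_S\ne0$;
\item only when $s=1$, any one section of $F$ that is linearly independent of
$p_1$, where $p_i=\prod_js_{i,j}$.
\end{enumerate}
Hence $\Cox(X)$ is finitely generated, and $X$ is a Mori dream surface.
\end{theorem}

\begin{theorem}\label{thm:bound}
Let $N(\pi)\le2\chi+4$. Then $\delta(\pi)<\chi$ and $X$ satisfies nonvanishing
along the zero section. Thus $X$ is a Mori dream surface, with the minimal Cox
generators of Theorem~\ref{thm:criterion}. Every nef and big necessary
generator degree is orthogonal to $S$.
\end{theorem}

For even fibers, the Mori dream property in this range goes back to
\cite[Theorem 1.4]{LL26a}.

The hard part of the proof in \cite[Section 5]{LL26b} is the nonvanishing.
There a class $G$ of fiber degree $m$ is lowered to fiber degree one in $m-1$
stages by an algorithm on integer vectors. The number of operations is
estimated at every stage, and the last stage is settled by computing direct
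images. We treat all values of $m$ at once. Write $G\sim mS+W+eF$, where $W$
is effective, vertical, and contains no whole fiber. For any $c\in\Q$,
\[
 G-K_X-c\Bigl(S+\frac Wm\Bigr)\equiv
 \Bigl(1-\frac cm\Bigr)G+\Bigl(\frac{ce}m-\chi+2\Bigr)F.
\]
An elementary inequality gives $e/m\ge\chi-\delta(\pi)$. So if
$\delta(\pi)<\chi/2+1$ and $c$ is just below $2$, the right side is nef and
big, while $cS$ rounds down to $S$. Kawamata--Viehweg vanishing then gives
$H^1(G-S)=0$, after a vertical error term is removed. On the boundary
$N(\pi)=2\chi+4$ only one class escapes this argument, and for that class the
vanishing reduces to $H^1(K_X+S)=0$.

A few more lines give a statement that is stronger when odd fibers are present.

\begin{theorem}\label{thm:delta}
The conclusions of Theorem~\ref{thm:bound} hold whenever
$\delta(\pi)\le\chi/2+1$.
\end{theorem}

For instance, the numerical data $\chi=3$ and $(n_i)=(3,3,3,2)$ satisfy this
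inequality, although $N(\pi)=2\chi+5$. In the other direction, suppose that
all $n_i$ are even and one of them equals $4$. Then $X$ is not a Mori dream
surface for $\chi/2+1<\delta(\pi)\le\chi$, by \cite[Theorem 1.4(e)]{LL26a}.

Several ingredients come from earlier work. The inequality in
Lemma~\ref{lem:form} is a form of \cite[Lemma 4.2]{LLL26}, and the
representative $mS+W+eF$ appears for extremal nef classes in
\cite[Section 2]{LL26a}. Our proof of Theorem~\ref{thm:criterion} keeps the
plan of \cite{LL26b}, namely induction by restriction to $S$. It is shortened
by working with prime divisors, which makes the removal of fixed components
unnecessary. Lemma~\ref{lem:vertical} is an argument with computation sequences
in the manner of Laufer \cite{Lau72}; its formula for $V^2$ is also used in
\cite[Section 4]{LLL26}. The boundary class $Q$ of Section~\ref{sec:nonvanishing}
is the one singled out in \cite{LL26b}. Lifting sections by means of a
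fractional boundary is a standard use of the vanishing theorem. Our
contribution is the choice of the boundary $c(S+W/m)$, which makes the
algorithm unnecessary.

Section~\ref{sec:prelim} constructs the effective representative.
Section~\ref{sec:criterion} proves Theorem~\ref{thm:criterion}, and
Section~\ref{sec:nonvanishing} proves Theorems~\ref{thm:bound}
and~\ref{thm:delta}.

\section{Effective representatives of nef classes}\label{sec:prelim}
\subsection{Standard facts}
Besides Serre duality and Gordan's lemma, we use the following results.
\begin{enumerate}
\item[(a)] One has $q(X)=0$ and $K_X\sim(\chi-2)F$, and every section of $\pi$
has self-intersection $-\chi$. The group $\Pic(X)$ is free of finite rank, and
numerical equivalence of integral divisors coincides with linear equivalence.
The quotient of $\Pic(X)$ by the subgroup generated by $S$ and all components
of fibers is isomorphic to $\MW(\pi)$. See \cite{Shi90} and
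\cite[Section 6]{SS10}.
\item[(b)] (Kawamata--Viehweg \cite{Kaw82,Vie82}.) If $L$ is a nef and big
$\Q$-divisor on $X$ whose fractional part has simple normal crossing support,
then $H^1(K_X+\lceil L\rceil)=0$.
\item[(c)] A smooth projective surface with $q=0$ is a Mori dream surface if
and only if its Cox ring is finitely generated \cite[Proposition 2.9]{HK00}.
\end{enumerate}
The divisor $S+\sum_iF_i$ has simple normal crossings. It will support every
fractional part to which (b) is applied.

\subsection{The effective representative}
\begin{lemma}\label{lem:form}
Let $D\in\Pic(X)$ satisfy $D\cdot T_{i,j}\ge0$ for all $i,j$, and put
$m=D\cdot F\ge0$. Then
\begin{equation}\label{eq:form}
 D\equiv mS+W+eF,\qquad W=\sum_{i,j}w_{i,j}T_{i,j},\qquad
 \min_jw_{i,j}=0\ \text{ for all }i,
\end{equation}
with rational coefficients, which can be taken integral if $\MW(\pi)=0$.
Moreover:
\begin{enumerate}
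\item $w_{i,0}\le m\lfloor n_i^2/4\rfloor/n_i$ for all $i$, and therefore
\[
 e=D\cdot S+m\chi-\sum_iw_{i,0}\ge D\cdot S+m(\chi-\delta(\pi));
\]
\item if $w_{i,0}=mn_i/4>0$, then $n_i$ is even and
$w_{i,j}=\frac m2\,|j-n_i/2|$ for all $j$.
\end{enumerate}
\end{lemma}
\begin{proof}
By (a), $D$ is a rational combination of $S$ and the $T_{i,j}$, and an
integral one if $\MW(\pi)=0$. The coefficient of $S$ is $m$. Moving the
smallest coefficient in each $F_i$ into $eF$ gives \eqref{eq:form}.
Intersecting with $S$ gives the formula for $e$.

Fix $i$, omit it from the notation, and set $w_n=w_0$. Then
\begin{align*}
 0&\le D\cdot T_j=w_{j-1}-2w_j+w_{j+1}\qquad(0<j<n),\\
 0&\le D\cdot T_0=m-(w_0-w_1)-(w_n-w_{n-1}).
\end{align*}
The first line says that the sequence $w_0,\ldots,w_n$ is convex. We may assume
that $w_0>0$, so that $w_k=0$ for some $0<k<n$. The second line and convexity
give
\begin{equation}\label{eq:slopes}
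 m\ge(w_0-w_1)+(w_n-w_{n-1})\ge\frac{w_0}k+\frac{w_0}{n-k}
 =\frac{n\,w_0}{k(n-k)}.
\end{equation}
As $k(n-k)\le\lfloor n^2/4\rfloor$, this proves (1). If $w_0=mn/4$, then
$k=n/2$ and equality holds throughout \eqref{eq:slopes}. The sequence is then
affine on $[0,k]$ and on $[k,n]$, which is (2).
\end{proof}

\begin{corollary}\label{cor:nef}
Let $\delta(\pi)\le\chi$. Then $\MW(\pi)=0$, and every $D\in\Pic(X)$ that is
nonnegative on $S$ and on all $T_{i,j}$ is nef and effective.
\end{corollary}
\begin{proof}
Lemma~\ref{lem:form} gives $e\ge0$. So $D$ is numerically a nonnegative
combination of the curves $S$ and $T_{i,j}$. It is nonnegative on these curves,
and hence nef. A section of $\pi$ other than $S$ would therefore be nef,
whereas its square is $-\chi$. Thus $\MW(\pi)=0$, and \eqref{eq:form} is a
linear equivalence with an effective integral divisor.
\end{proof}

\section{The finite criterion for Cox generators}\label{sec:criterion}
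In this section $\delta(\pi)\le\chi$.

\subsection{Horizontal curves}
\begin{lemma}\label{lem:curves}
Let $C\ne S$ be an irreducible curve not contained in a fiber. Then
$C-(C\cdot S)F\in M^*$. Consequently, the class of an effective divisor
disjoint from $S$ lies in $P$.
\end{lemma}
\begin{proof}
Since $\MW(\pi)=0$, the curve $C$ is not a section, so $C\cdot F\ge2$. The class
$C-(C\cdot S)F$ has the same fiber degree, is orthogonal to $S$, and is
nonnegative on all $T_{i,j}$. It is nef by Corollary~\ref{cor:nef}. Finally,
an irreducible curve disjoint from $S$ is either a nonidentity component or a
curve $C$ as above with $C\cdot S=0$.
\end{proof}

\subsection{Generation and minimality}
\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Fix an ample divisor, and call the intersection number with it the
\emph{ample degree}.

\medskip\noindent\textbf{Step 1. Finiteness.}
The elements of $P$ are effective by Corollary~\ref{cor:nef}. By induction on
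the ample degree, each is a sum of indecomposable ones. By the definition of
$P$, an indecomposable element is a nonidentity component or lies in $M^*$.
Hence $\mathcal G\subset M^*\setminus\{0\}$, and $P$ is generated by
$\mathcal G$ and the nonidentity components.

By Corollary~\ref{cor:nef} and Gordan's lemma, $M$ is finitely generated. If
$A\in M$ has $A\cdot F=0$, then $A$ is orthogonal to $S$ and to all $T_{i,j}$,
so $A=0$. It follows that a sum of two or more nonzero elements of $M$ lies in
$M^*\setminus\{0\}$, and a sum of four or more is decomposable in $P$. So each
$G\in\mathcal G$ is a sum of at most three generators of $M$, and $\mathcal G$
is finite.

\medskip\noindent\textbf{Step 2. Generation.}
Let $R'\subset R$ be the subalgebra generated by the listed sections. It
contains the two-dimensional space $H^0(F)$, since $p_1$ and $p_2$ are
independent when $s\ge2$. Hence it contains
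$H^0(bF)=\pi^*H^0(\PP^1,\OO(b))$ for all $b\ge0$.

We show that every nonzero $f\in H^0(D)$ lies in $R'$, by induction on the
ample degree of $D$. Let $C$ be the zero divisor of $f$. If $C=0$, then $f$ is
constant. If $C$ is a sum of two nonzero effective divisors, then $f$ is a
product of two sections of smaller ample degree. So let $C$ be prime. If $C$
is $S$, some $T_{i,j}$, or a fiber, then $f\in R'$.

In the remaining case put $b=D\cdot S\ge0$. Lemma~\ref{lem:curves} gives
$D-bF\in P$. By Step~1 there is a monomial $g$ of degree $D-bF$ in the $g_G$
and the $s_{i,j}$ with $j\ge1$. None of its factors has a zero on $S$. The
restriction $H^0(bF)\to H^0(S,\OO_S(bF))$ is bijective, so $f|_S=(gh)|_S$ for
some $h\in H^0(bF)$. Therefore
\[
 f=gh+s_Sf',\qquad f'\in H^0(D-S),
\]
and $f'\in R'$ by induction. Thus $R'=R$.

\medskip\noindent\textbf{Step 3. Minimality.}
The listed sections have pairwise distinct degrees, so it is enough to check
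that none of them lies in $R_+^2$. For $D\ne0$, the space $(R_+^2)_D$ is
spanned by the sections whose zero divisor is not prime.

If $D$ is the class of $S$ or of some $T_{i,j}$, then that negative curve is
the only member of $|D|$, so $(R_+^2)_D=0$. The nonprime members of $|F|$ are
the $F_i$, so $(R_+^2)_F=\C p_1$ when $s=1$. Finally, let $G\in\mathcal G$. A
member of $|G|$ that does not contain $S$ is disjoint from $S$, because
$G\cdot S=0$. If it were not prime, Lemma~\ref{lem:curves} would decompose $G$
in $P$. Hence every element of $(R_+^2)_G$ vanishes on $S$, while $g_G$ does
not. This proves minimality. The Mori dream property follows from (c).
\end{proof}

\begin{remark}
The list of candidates for $\mathcal G$ given in \cite{LL26b} can also be read
off. For an element of $M$ with $m=1$, the integers $w_0-w_1$ and $w_n-w_{n-1}$
in \eqref{eq:slopes} cannot both be positive. So $w_0=0$ in every fiber, and
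$W=0$ by convexity. Thus $H=S+\chi F$ is the only element of $M$ of fiber
degree one. By Step~1, every $G\in\mathcal G$ is then $2H$, $3H$, $A$, or
$H+A$, with $A\ne H$ in the Hilbert basis of $M$.
\end{remark}

\section{Nonvanishing along the zero section}\label{sec:nonvanishing}
\subsection{Removing a vertical divisor}
\begin{lemma}\label{lem:vertical}
Let $G$ be a nef integral divisor with $G\cdot S=0$. Let
$V=\sum v_{i,j}T_{i,j}$ be integral, with $\min_jv_{i,j}=0$ for all $i$. If
$H^1(G-S-V)=0$, then $H^1(G-S)=0$, and $G$ has a section that is nonzero
on $S$.
\end{lemma}
\begin{proof}
Suppose that $V\ne0$. Going once around $F_i$, the coefficients pass from $0$
to their maximum and back. Reading $j$ modulo $n_i$, we get
\[
 -V^2=\sum_{i,j}(v_{i,j}-v_{i,j+1})^2\ge\sum_{i,j}|v_{i,j}-v_{i,j+1}|
 \ge2\sum_i\max_jv_{i,j}>S\cdot V.
\]
Thus $(G-S-V)\cdot V>0$, and $(G-S-V)\cdot T\ge1$ for some component $T$ of
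$V$. The divisor $G-S-(V-T)$ then has degree at least $-1$ on $T\cong\PP^1$.
Its restriction sequence to $T$ shows that $H^1(G-S-(V-T))=0$. By induction on
$\sum v_{i,j}$ we reach $H^1(G-S)=0$. Hence
$H^0(G)\to H^0(S,\OO_S(G))\cong\C$ is onto.
\end{proof}

\subsection{The numerical range}
\begin{proof}[Proof of Theorem~\ref{thm:bound}]
As $\chi\ge3$, we have $\delta(\pi)\le N(\pi)/4\le\chi/2+1<\chi$. Let
$G\in\mathcal G$. By Lemma~\ref{lem:form} and Corollary~\ref{cor:nef}, it is
represented by an integral divisor $G=mS+W+eF$ as in \eqref{eq:form}, with
$m\ge2$ and
\begin{equation}\label{eq:lambda}
 \lambda:=\frac em=\chi-\frac1m\sum_iw_{i,0}\ge\chi-\delta(\pi)
 \ge\frac{\chi-2}2.
\end{equation}
Since $S+W/m\equiv G/m-\lambda F$, for $c\in\Q$ we have
\begin{equation}\label{eq:key}
 L_c:=G-K_X-c\Bigl(S+\frac Wm\Bigr)\equiv
 \Bigl(1-\frac cm\Bigr)G+(c\lambda-\chi+2)F.
\end{equation}

\medskip\noindent\textbf{Case 1: $2\lambda>\chi-2$.}
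Choose a rational $c$ with $1\le c<2$ and $c\lambda>\chi-2$. Both coefficients
on the right of \eqref{eq:key} are positive. Since $G$ and $F$ are nef and
$G\cdot F>0$, the divisor $L_c$ is nef and big. Kawamata--Viehweg vanishing
gives
\[
 0=H^1(K_X+\lceil L_c\rceil)=H^1\bigl(G-S-\lfloor cW/m\rfloor\bigr),
\]
and Lemma~\ref{lem:vertical} with $V=\lfloor cW/m\rfloor$ provides $g_G$.

\medskip\noindent\textbf{Case 2: $2\lambda=\chi-2$.}
Now $\sum_iw_{i,0}=m(\chi/2+1)\ge\sum_imn_i/4$. By Lemma~\ref{lem:form},
every $n_i$ is even and $w_{i,j}=\frac m2|j-n_i/2|$. In particular,
$m/2=w_{1,n_1/2-1}$ is an integer, and
\[
 G=\frac m2\,Q,\qquad Q=2S+\sum_{i,j}|j-n_i/2|\,T_{i,j}+(\chi-2)F\in M^*.
\]
As $G$ is indecomposable, $m=2$. Thus $G-S-W\sim K_X+S$. The group
$H^1(K_X+S)$ is dual to $H^1(-S)$, which vanishes because $S$ is an integral
curve and $q(X)=0$. Lemma~\ref{lem:vertical} with $V=W$ provides $g_G$.

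\medskip
So Theorem~\ref{thm:criterion} applies. Every necessary generator degree is
the degree of one of the listed generators. Those not orthogonal to $S$ are
among $S$, $T_{i,0}$ and $F$, none of which is nef and big.
\end{proof}

\subsection{Odd fibers and the larger range}
\begin{proof}[Proof of Theorem~\ref{thm:delta}]
If all $n_i$ are even, then $N(\pi)=4\delta(\pi)\le2\chi+4$ and we are done.
So let $n_1$ be odd. In the preceding proof, only Case~2 used more than
$\delta(\pi)\le\chi/2+1$. In that case equality holds throughout
\eqref{eq:lambda}, and hence in Lemma~\ref{lem:form}(1) for every $i$. Therefore
\[
 \frac{2w_{1,0}}m=\frac{n_1^2-1}{2n_1}\notin\Z.
\]
This forces $m\ge3$, and it shows that $V=\lfloor2W/m\rfloor$ satisfies
$S\cdot V<\frac2m\sum_iw_{i,0}=\chi+2$. Since $G^2\ge e\,G\cdot F>0$, the
divisor $L_2\equiv(1-2/m)G$ is nef and big. Kawamata--Viehweg vanishing gives
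$H^1(G-2S-V)=0$. As in \cite[Section 4]{LL26b}, we follow the vanishing by
restriction to $S\cong\PP^1$. From
\[
 (G-S-V)\cdot S=\chi-S\cdot V\ge-1
\]
we obtain $H^1(G-S-V)=0$, and Lemma~\ref{lem:vertical} provides $g_G$.
\end{proof}

\begin{remark}
Since $M^*\subset P$, the monomials in Step~2 of Section~\ref{sec:criterion}
show that, for $\delta(\pi)\le\chi/2+1$, every nef class $A$ with $A\cdot S=0$
and $A\cdot F\ge2$ has a section that is nonzero on $S$. This contains the
surjectivity statement of \cite[Theorem 5.1]{LL26b}.
\end{remark}

\end{document}
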